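\documentclass[preprint]{revtex4}
\usepackage{latexsym,amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Unitarity and Singularities of the Wave Function of the Universe
in the Dilaton Cosmology with a Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Wheeler-DeWitt equation of the Bose-Parker-Peleg model with
the wave function required to vanish at $e^{-2\phi}=0$, a problem
previously treated in limiting regimes. We give its general solution for
all values of the parameters. We then prove that the Wheeler-DeWitt
operator is essentially self-adjoint and asymptotically complete, which
determines the physical Hilbert space and gives a unitary $S$-matrix. An
exact sum rule shows that no state avoids the boundary. These results also
hold in the Russo-Susskind-Thorlacius model. For the Bose-Parker-Peleg
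model we further show that the boundary condition does not remove the
curvature singularity. A moment of the curvature diverges at the boundary
in every state, and the universe begins and ends in a weak-coupling
singularity with probability one.
\end{abstract}
\maketitle

A basic question in quantum cosmology is whether a boundary condition on
the wave function can remove the singularity of the universe~\cite{dewitt}.
Two-dimensional dilaton gravity~\cite{cghs} is a convenient place to ask
it, since the back reaction of matter can be solved exactly in the
Russo-Susskind-Thorlacius (RST) model~\cite{rst} and in the
Bose-Parker-Peleg (BPP) model~\cite{bpp}. In both models the field that
makes the theory solvable is bounded from below, and the curvature is
singular at the bound. Mazzitelli and Russo~\cite{mr} derived the
Wheeler-DeWitt (WD) equation of the RST cosmology and found exponential and
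Bessel solutions, leaving the bound aside. Kim, Son, and Yoon~\cite{ksy}
imposed it in the BPP model as a Dirichlet condition. The problem then no
longer separates. They solved it in three limiting regimes, by simplifying
or dropping the potential, and related the condition to the avoidance of
the singularity.

On the other hand, the homogeneous dynamics close to such a boundary has
been quantized for black-hole interiors~\cite{lo,gkt}. There the wave
packets bounce, and this was interpreted as a resolution of the
singularity. These works keep only the leading part of the Hamiltonian near
the boundary, and Ref.~\cite{gkt} left the WD quantization of the full
homogeneous theory open (for the vanishing condition in Jackiw-Teitelboim
gravity, see Ref.~\cite{bhw}). In this report we treat the WD equation of
Refs.~\cite{mr,ksy} with both the full potential and the boundary. We
obtain all of its solutions, construct the physical Hilbert space, and
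decide the question of the singularity. Unitarity and the finiteness of the
curvature are distinct criteria for the resolution of a
singularity~\cite{thebault}. We will see that the first holds and the
second fails.

Let us first recall the model. In the conformal gauge
$ds^2=e^{2\rho}(-dt^2+d\sigma^2)$, with $\sigma^\pm=t\pm\sigma$, the BPP
action for $N$ conformal fields $f_i$ is
\begin{equation}
S=\frac1\pi\int d^2x\Big[-\frac1\kappa\partial_+\chi\partial_-\chi
+\frac1\kappa\partial_+\Omega\partial_-\Omega
+\lambda^2e^{2(\chi-\Omega)/\kappa}
+\frac12\sum_i\partial_+f_i\partial_-f_i\Big],
\end{equation}
where $\Omega=e^{-2\phi}>0$, $\chi=\Omega+\kappa(\rho-\phi)$,
$\kappa=N/12$, $\lambda^2>0$, and $\hbar=1$. Homogeneous solutions obey
$\ddot\rho=\ddot\phi$ and $\ddot\Omega=-4\lambda^2e^{2(\rho-\phi)}$. Their
Ricci scalar is therefore
\begin{equation}
R=2e^{-2\rho}\ddot\rho=4\lambda^2+e^{-2(\rho-\phi)}\,\dot\Omega^2/\Omega .
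\label{eq:R}
\end{equation}
For a closed universe, the minisuperspace WD equation for the zero modes
is~\cite{ksy}
\begin{equation}
\Big[\frac\kappa4\Big(\frac{\partial^2}{\partial\chi_0^2}
-\frac{\partial^2}{\partial\Omega_0^2}\Big)
-\frac12\sum_i\frac{\partial^2}{\partial f_{i0}^2}
-4\lambda^2e^{2(\chi_0-\Omega_0)/\kappa}-\kappa\Big]\Psi=0,
\qquad \Psi|_{\Omega_0=0}=0 .
\label{eq:WD0}
\end{equation}
We take this equation as our starting point and make no further
approximation.

Let $k_i$ be the matter momenta, and define
\begin{equation}
T=\frac{2\chi_0}{\kappa}+\ln(2\kappa\lambda^2),\quad
X=\frac{2\Omega_0}{\kappa},\quad u=T-X,\quad v=T+X .
\end{equation}
We write $P=-i\partial_T$, $K=-i\partial_X$, $p=P+K$, and $q=P-K$. Then
Eq.~(\ref{eq:WD0}) becomes $H\Psi=E\Psi$ on $X>0$, with
\begin{equation}
H=H_0+e^{u},\qquad H_0=\tfrac12(P^2-K^2)=\tfrac12pq,\qquad
E=\frac\kappa4\Big(\sum_ik_i^2-2\kappa\Big).
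\label{eq:H}
\end{equation}
The parameter $\tau$ of the flow generated by $H$ is the rescaled conformal
time, $t=\kappa\tau/2$, and along this flow $du/d\tau=p$ and
$dX/d\tau=-K$. The geometric quantities are
\begin{equation}
e^{2\phi}=\frac{2}{\kappa X},\qquad
e^{2\rho}=\frac{e^u}{\kappa^2\lambda^2X},\qquad
R=4\lambda^2\Big(1+e^{-u}\frac{K^2}{X}\Big).
\label{eq:geom}
\end{equation}
In particular, the curvature weighted as in the action is
\begin{equation}
\int dt\,\sqrt{-g}\,e^{-2\phi}(R-4\lambda^2)=\int d\tau\,K^2/X .
\label{eq:action}
\end{equation}
The operator $K^2/X$ needs an ordering, and we use the family
\begin{equation}
Q=D^\dagger X^{-1}D=KX^{-1}K+\frac{\nu^2-1}{X^3},\qquad
D=\partial_X+\frac{\nu-1}{X},\qquad \nu\ge0 .
\end{equation}
By Hardy's inequality, these are all the non-negative operators of the form
$KX^{-1}K+cX^{-3}$. The Weyl ordering is $\nu^2=1/2$. We define $\hat R$ as
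the Friedrichs extension of $4\lambda^2(1+D^\dagger e^{-u}X^{-1}D)$ on
$C_c^\infty(\RR\times(0,\infty))$. Below, $\one(\cdots)$ denotes a spectral
projection, and inner products are antilinear in the first entry. We will
prove four statements.

(i) Let $E$ be real, $w(u)=e^u-Eu$, and $h\in C^1(\RR)$. The unique $C^2$
solution of the WD equation with $\Psi=0$ and $\partial_X\Psi=h(T)$ at
$X=0$ is
\begin{equation}
\Psi(u,v)=\frac12\int_u^vds\,h(s)\,
J_0\Big(\sqrt{2(v-s)\,[w(s)-w(u)]}\Big).
\label{eq:general}
\end{equation}

(ii) In $L^2(\RR\times\RR_+)$, the operator $H$ is essentially self-adjoint
on the smooth, compactly supported functions on $X\ge0$ that vanish at
$X=0$. Let $\psi_\tau=e^{-i\tau H}\psi$, extended by zero to $X<0$. There
are $\Phi_{\rm in},\Phi_{\rm out}\in L^2(\RR^2)$ such that
\begin{equation}
\|\psi_\tau-e^{-i\tau H_0}\Phi_{\rm in/out}\|\to0\qquad
(\tau\to\mp\infty).
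\label{eq:asym}
\end{equation}
The maps $\psi\mapsto\Phi_{\rm in}$ and $\psi\mapsto\Phi_{\rm out}$ are
unitary onto the subspaces $p>\max(q,0)$ and $p<\min(q,0)$, respectively,
and carry $H$ into $H_0$. Hence $S:\Phi_{\rm in}\mapsto\Phi_{\rm out}$ is
unitary.

(iii) For a unit vector $\psi$, let
$h(\tau,T)=\partial_X\psi_\tau|_{X=0}$. Then
\begin{equation}
\frac12\int d\tau\,dT\,|h|^2=\Gamma\equiv
\langle p\rangle_{\rm in}-\langle p\rangle_{\rm out},
\label{eq:sum}
\end{equation}
where the two sides may both be $+\infty$. Moreover, $\Gamma>0$ and
$\Gamma\ge2\langle\sqrt{2\max(H,0)}\rangle$.

(iv) For every unit vector $\psi$, the expectation value of
Eq.~(\ref{eq:action}) in the layer $\ell<X<1$ satisfies
\begin{equation}
I_\ell\equiv\int d\tau\,dT\int_\ell^1\frac{dX}{X}\,|D\psi_\tau|^2,\qquad
\liminf_{\ell\to0}\frac{I_\ell}{\ln(1/\ell)}\ge2\nu^2\Gamma .
\label{eq:log}
\end{equation}
For the exceptional ordering $\nu=0$, the third moment of $Q$, obtained by
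replacing $\psi_\tau$ in $I_\ell$ with $Q\psi_\tau$, diverges at least as
fast as $\ell^{-2}$. Furthermore, for every $\nu\ge0$, we have
$\hat R\to\infty$, $e^{2\rho}\to0$, and $e^{2\phi}\to0$ in probability as
$\tau\to\pm\infty$.

For (i), note that the WD equation reads
$2\partial_u\partial_v\Psi=w'(u)\Psi$. The kernel $G$ in
Eq.~(\ref{eq:general}) is one of the Bessel solutions of Ref.~\cite{mr}; it
is an entire function of the expression under the square root. We use it as
a Riemann function~\cite{ch}. It solves the equation for each $s$, and it
equals one at $s=u$ and at $s=v$. Since $\partial_vG=0$ at $s=u$, the end
points make no contribution to $\partial_u\partial_v\Psi$, so
Eq.~(\ref{eq:general}) is a solution. At $u=v=T$ it gives $\Psi=0$ and
$\partial_X\Psi=(\partial_v-\partial_u)\Psi=h$. The difference of two
solutions with the same data obeys the Volterra equation
\begin{equation}
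\Psi(u,v)=-\frac12\int_{u<u'<v'<v}du'dv'\,w'(u')\Psi(u',v'),
\end{equation}
and iteration shows that it vanishes.

Equation~(\ref{eq:general}) does not yet tell us which superpositions are
normalizable, and for this we need (ii). The operator $H$ is unbounded in
both directions and its potential grows exponentially, so it lies outside
the asymptotically flat setting of the self-adjointness theorems in
Ref.~\cite{kg}. We use instead the fact that the potential is monotonic in
$T$. In the proof of (ii) we extend wave functions oddly in $X$ and work on
$L^2(\RR^2)$ with
\begin{equation}
H=H_0+V,\qquad V=e^{T-|X|}=e^{\min(u,v)} .
\end{equation}
The reflection $X\to-X$ commutes with $H$ and exchanges $(u,p)$ with
$(v,q)$.

Let $V_\epsilon=V/(1+\epsilon V)$ and
$\gamma_\epsilon=V^{1/2}/(1+\epsilon V)$. The operator
$H_\epsilon=H_0+V_\epsilon$ is self-adjoint because $V_\epsilon$ is
bounded. With $F(x)=1/(1+e^{-x})$, $0<\beta<2\pi$, and real $c$, we have
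\begin{equation}
i[V_\epsilon,F(\beta P+c)]=-\gamma_\epsilon\,
\frac{\sin(\beta/2)}{\cosh(\beta P+c)+\cos(\beta/2)}\,\gamma_\epsilon\le0 .
\label{eq:comm}
\end{equation}
This is a positive commutator of the kind found by Howland and
Kato~\cite{hk}. To check it, fix $X$, put $g(P)=F(\beta P+c)$, and let
$\mathcal K(s)$, with $s=T-T'$, be the kernel of $g'(P)$. The commutator
has the kernel $-\mathcal K(s)[V_\epsilon(T)-V_\epsilon(T')]/s$, and
\[
V_\epsilon(T)-V_\epsilon(T')=2\sinh(s/2)\,\gamma_\epsilon(T)\gamma_\epsilon(T').
\]
Since $g$ is analytic for $|{\rm Im}\,P|\le1/2$, the function
$2\sinh(s/2)\mathcal K(s)/s$ is the kernel of
$\int_{-1/2}^{1/2}g'(P+iy)\,dy=2\,{\rm Im}\,g(P+i/2)$. This is the middle
factor in Eq.~(\ref{eq:comm}).

Conjugation by $e^{iaT^2}$ shows that the sign in Eq.~(\ref{eq:comm})
persists when a multiple of $T$ is added to the argument of $F$. Now
$T+(\tau-s)P$ is independent of the time $s$ under the free motion.
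Therefore, under the evolution by $H_\epsilon$, the expectation value of
$F(\beta[T+(\tau-s)P]/\tau+c)$ at time $s$ does not increase on
$0\le s\le\tau$. For $\tau>0$ we obtain
\begin{align}
\langle F(\beta T/\tau+c)\rangle_\tau&\le
\langle F(\beta T/\tau+\beta P+c)\rangle_0,\label{eq:M1}\\
\langle F(\pi P+c)\rangle_\tau&\le\langle F(\pi P+c)\rangle_0,
\label{eq:M2}
\end{align}
where the second line follows directly from Eq.~(\ref{eq:comm}).

We can now prove that $H$ is essentially self-adjoint on
$C_c^\infty(\RR^2)$. Let $\psi$ be a finite linear combination of
Gaussians, and put $\psi^\epsilon_\tau=e^{-i\tau H_\epsilon}\psi$ for
$0<\tau\le1$. In Eq.~(\ref{eq:M1}) we take $\beta=4\tau$, multiply by
$e^{-c}$, and let $c\to-\infty$. Monotone convergence gives
$\|e^{2T}\psi^\epsilon_\tau\|^2\le\langle e^{4(T+\tau P)}\rangle_0\le C^2$,
uniformly in $\epsilon$ and $\tau$. Since
$0\le V-V_\epsilon\le\epsilon e^{2T}$, it follows that
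\begin{equation}
\|(V-V_\epsilon)\psi^\epsilon_\tau\|\le C\epsilon .
\label{eq:err}
\end{equation}
The vector $\psi^\epsilon_\tau$ lies in the domains of $H_0$ and $V$. It
also has square integrable first derivatives, because $V_\epsilon$ is
bounded and Lipschitz. Cutting it off and mollifying it then shows that it
belongs to the domain of the closure of $H$.

Suppose that $H^*\xi=-i\xi$. By Eq.~(\ref{eq:err}),
$\frac{d}{d\tau}\langle\xi,\psi^\epsilon_\tau\rangle
=\langle\xi,\psi^\epsilon_\tau\rangle+O(\epsilon)$. Integrating to $\tau=1$
and letting $\epsilon\to0$ gives
$e\,|\langle\xi,\psi\rangle|\le\|\xi\|\|\psi\|$. This holds for a dense set
of $\psi$, so $\xi=0$. Complex conjugation excludes $H^*\xi=i\xi$, and
essential self-adjointness follows. The odd functions in
$C_c^\infty(\RR^2)$ are thus a core in the odd sector. The half-plane
operator in (ii) is a symmetric extension of $H$ on this core, so it has
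the same closure.

Since $H_\epsilon\to H$ on a core, $e^{-i\tau H_\epsilon}$ converges
strongly to $U(\tau)=e^{-i\tau H}$. Hence Eqs.~(\ref{eq:M1}) and
(\ref{eq:M2}) hold for $H$ as well. We need one more consequence of
Eq.~(\ref{eq:comm}), in the manner of the Putnam-Kato theorem~\cite{rs}.
Because $0\le F\le1$, integrating it with $\beta=\pi$ gives
\[
\int d\tau\,\langle\gamma_\epsilon\,{\rm sech}(\pi P+c)\,\gamma_\epsilon\rangle_\tau
\le\|\psi\|^2 .
\]
Averaging over $c$ with the weight $(1+c^2)^{-1}$, we get
$\int d\tau\|(P+i)^{-1}\gamma_\epsilon\psi^\epsilon_\tau\|^2\le C\|\psi\|^2$.
Let $b=(1+V)^{-1/2}$ and $\theta=bV^{1/2}$. The operator
$(P+i)^{-1}b\,(P+i)$ is bounded, since $|\partial_Tb|\le1/2$, and
$b\gamma_\epsilon\to\theta$ strongly. Fatou's lemma then gives
\begin{equation}
\int_{-\infty}^\infty d\tau\,\|(P+i)^{-1}\theta\,U(\tau)\psi\|^2\le C\|\psi\|^2 .
\label{eq:smooth}
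\end{equation}
As $(P+i)^{-1}\theta$ is injective, $H$ has no eigenvectors.

Next, we construct the asymptotic states by Cook's method~\cite{rs}. With
$U_0(\tau)=e^{-i\tau H_0}$, we have $U_0(-\tau)uU_0(\tau)=u+\tau p$. The
useful point is that $u$ and $p$ commute, since $u$ is a null coordinate.
Let $\Pi_\Delta=\one((u,p)\in\Delta)$. Duhamel's formula for $H_\epsilon$,
the bound $V_\epsilon\le e^u$, and the limit $\epsilon\to0$ give
\begin{equation}
\|[U(-\tau_2)U_0(\tau_2)-U(-\tau_1)U_0(\tau_1)]\Pi_\Delta\|
\le\int_{\tau_1}^{\tau_2}ds\,\sup_\Delta e^{u+sp}\qquad(\tau_1<\tau_2).
\label{eq:cook}
\end{equation}
Taking $\Delta=\{u<r,\ p<-\delta\}$ shows that
$W_+=\lim_{\tau\to\infty}U(-\tau)U_0(\tau)$ exists strongly on the subspace
$p<0$. By reflection, it exists on $\min(p,q)<0$. It is an isometry that
intertwines $H_0$ and $H$.

We show that $W_+$ is onto, using the idea of incoming and outgoing parts
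due to Enss~\cite{enss}. If it is not, the orthogonal complement of its
range is a nonzero subspace that reduces $H$. Since $H$ has no
eigenvectors, this subspace contains a unit vector $\psi=j(H)\psi$, where
$j\in C_c^\infty$, $0\le j\le1$, and $j=0$ on some interval $[-E_0,E_0]$.
Write $\psi_\tau=U(\tau)\psi$. For $\tau\ge0$, Eq.~(\ref{eq:cook}) implies
\begin{align}
\|\one(u<-r,\,p<-\delta)\psi_\tau\|&\le e^{-r}/\delta,\label{eq:out}\\
\|\Pi_\Delta\psi_\tau\|&\le\|\Pi_\Delta U_0(\tau)\psi\|
+\int_0^\tau ds\,\sup_\Delta e^{u-sp}.\label{eq:in}
\end{align}
The first line holds because $\|(W_+-1)\Pi_\Delta\|\le e^{-r}/\delta$ for
that region, while $\psi_\tau$ is orthogonal to the range of $W_+$. The
second is the adjoint of Eq.~(\ref{eq:cook}) on $[-\tau,0]$. We reach a
contradiction in three steps.

First, $P$ stays bounded in probability. Use Eq.~(\ref{eq:out}) with
$r=\tau$ and $\delta=1/2$, and Eq.~(\ref{eq:in}) with
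$\Delta=\{u<-\tau,\ p\ge-1/2\}$. This gives
\[
\|\one(u<-\tau)\psi_\tau\|\le2e^{-\tau}+\|\one(u<-\tau/2)\psi\|
+\tau e^{-\tau/2}\to0 .
\]
The same holds for $v$. Since $T\ge\min(u,v)$, the probability of $T<-\tau$
tends to zero. The argument applies equally with $\psi_{\tau_0}$ as the
initial state, for any $\tau_0$. We insert this state in Eq.~(\ref{eq:M1})
with $\beta=\pi$ and let $\tau\to\infty$. As $T/\tau+P\to P$ in the strong
resolvent sense, we find
$\langle F(\pi P+c)\rangle_{\tau_0}\ge F(c-\pi)$. Large positive $c$ in
this inequality controls the lower tail of $P$, and large negative $c$ in
Eq.~(\ref{eq:M2}) controls the upper tail. Thus
\begin{equation}
d(B)\equiv\sup_{\tau\ge0}\|\one(|P|>B)\psi_\tau\|\to0\qquad(B\to\infty).
\label{eq:tight}
\end{equation}

Second, the state leaves the region of the potential. By
Eq.~(\ref{eq:smooth}), there are times $\tau_n\to\infty$ with
$(P+i)^{-1}\theta\psi_{\tau_n}\to0$. Since $0<\theta\le1$ and
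$|\partial_T\theta|\le1/2$, we have
$\|(P-i)\theta\,\one(|P|\le B)\|\le B+2$, and hence
\[
\|\theta\psi_\tau\|^2\le(B+2)\|(P+i)^{-1}\theta\psi_\tau\|+d(B).
\]
It follows that $\theta\psi_{\tau_n}\to0$. For each fixed $r$, therefore,
\begin{equation}
\|\one(\min(u,v)\ge-r)\psi_{\tau_n}\|\to0 .
\label{eq:leave}
\end{equation}

Third, the state cannot be in the complementary region either. Fix $B$, and
choose $\delta$ so that $\delta(B+\delta/2)<E_0$. We split the region
$u<-r$ according to the value of $p$. The part $p<-\delta$ is bounded by
Eq.~(\ref{eq:out}). By Eq.~(\ref{eq:in}), the part $p>\delta$ is at most
$\|\one(u<-r)\psi\|+e^{-r}/\delta$. For the remaining projection
$\Pi=\one(u<-r)\one(|p|\le\delta)$, write $j(x)=\int\hat j(s)e^{-isx}ds$.
Then Eq.~(\ref{eq:cook}) gives
\[
\|\Pi[j(H)-j(H_0)]\|\le\int ds\,|\hat j(s)|\min(2,|s|e^{\delta|s|-r})\to0
\qquad(r\to\infty).
\]
Because $H_0=pP-p^2/2$, our choice of $\delta$ gives
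$\Pi\,j(H_0)\one(|P|\le B)=0$. Using $\psi_\tau=j(H)\psi_\tau$, we obtain
\[
\limsup_{r\to\infty}\,\sup_{\tau\ge0}\|\one(u<-r)\psi_\tau\|\le d(B).
\]
Since $B$ is arbitrary, the left-hand side is zero, and the same is true
for $v$. Together with Eq.~(\ref{eq:leave}), this contradicts
$\|\psi_\tau\|=1$.

Hence $W_+$ is onto. Complex conjugation gives the same result for $W_-$,
defined on $\max(p,q)>0$. Under the free motion, $X/\tau$ tends to
$(q-p)/2$. So for odd $\psi$, the part of the wave in $X>0$ has the
asymptotic states $\Phi_{\rm out}=\one(q>p)W_+^*\psi$ and
$\Phi_{\rm in}=\one(q<p)W_-^*\psi$. An odd function is determined by its
restriction to either side of $p=q$, and this completes the proof of (ii).

The physical Hilbert space follows by group averaging~\cite{marolf}. It is
the direct integral, over the matter momenta, of the spectral fibers of $H$
at $E(k)$. Since $dP\,dK=dE\,dp/|p|$, statement (ii) identifies the fiber
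with
\begin{equation}
L^2\big(\{p>\sqrt{2\max(E,0)}\},\,dp/p\big),
\label{eq:fiber}
\end{equation}
and $S$ acts unitarily between the in and out fibers for almost every $E$.
For $E>0$, the in states have $P>0$ and the out states have $P<0$, so the
reflection is total. As $d^Nk\propto|k|^{N-2}dE\,d\hat k$, a physical state
is the same as a vector $\psi$ with spectrum in $E\ge-\kappa^2/2$, with the
direction $\hat k$ as a spectator index. The time $\tau$, being conjugate
to $E$, is the time read from the matter fields.

To prove (iii), we first define $h$ for an arbitrary $\psi$. For a test
function $\zeta(\tau,T)$, let $m_\zeta(X)=\int d\tau\,dT\,\zeta\,\psi_\tau$,
using the odd extension. The equation
$\partial_X^2\psi_\tau=(\partial_T^2+2i\partial_\tau-2V)\psi_\tau$ gives
$m_\zeta''=m_{\zeta_1}+e^{-|X|}m_{\zeta_2}$, with other test functions
$\zeta_1$ and $\zeta_2$. Thus $m_\zeta$ is $C^1$ and odd, and by iteration
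it is smooth on $X\ge0$. As a distribution in $(\tau,T)$, we therefore have
\begin{equation}
\psi_\tau=hX+\tfrac16h_3X^3+O(X^4),\qquad
h_3=(\partial_T^2+2i\partial_\tau-2e^T)h ,
\label{eq:taylor}
\end{equation}
and $h$ depends continuously on $\psi$.

We now return to the extension by zero and use the coordinates $(u,X)$, in
which $p=-i\partial_X$ and $P=-i\partial_u$. The operator
$H_1=pP-p^2/2+e^u$ on the whole plane commutes with $p$, and
\begin{equation}
H_1\psi=H\psi+\tfrac12h\,\delta(X).
\label{eq:source}
\end{equation}
Formally this gives $d\langle p\rangle/d\tau=-\frac12\int dT|h|^2$, an
identity of Rellich type. Since $\langle p\rangle$ need not be finite, we
replace $p$ with $\Lambda=L^2p/(L^2+p^2)$, whose kernel is
$\frac i2L^2\,{\rm sgn}(X-X')e^{-L|X-X'|}$. Define the bounded map
$y(u)=(\mathcal L\psi)(u)=\int_0^\infty dX\,e^{-LX}\psi(u,X)$. For $\psi$
in the core, Eq.~(\ref{eq:source}) and
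$(\Lambda\psi)|_{X=0}=-\frac i2L^2y$ give
\begin{align}
h&=(L^2+2e^u-2L\partial_u)y-2\mathcal LH\psi,\label{eq:hy}\\
-2\,{\rm Im}\langle\Lambda\psi,H\psi\rangle
&=\frac{L^2}{2}{\rm Re}\langle y,h\rangle
=\frac{L^2}{2}\Big[L^2\|y\|^2+2\|e^{u/2}y\|^2
-2\,{\rm Re}\langle y,\mathcal LH\psi\rangle\Big].\label{eq:flux}
\end{align}
The equality of the outer members of Eq.~(\ref{eq:flux}) bounds
$\|e^{u/2}y\|$ by the graph norm of $H$. This equality therefore extends to
the whole domain of $H$, and so does Eq.~(\ref{eq:hy}) in the sense of
distributions. Along $\psi_\tau$, the left-hand side of
Eq.~(\ref{eq:flux}) is $-d\langle\Lambda\rangle/d\tau$, and
$\mathcal LH\psi_\tau=i\partial_\tau y$.

Assume first that $\psi$ has spectrum in $[-E_1,E_1]$, and take
$L^2>2E_1+2$. Let $\eta$ be a real Schwartz function with $\eta(0)=1$ and
Fourier transform supported in $[-1,1]$. We multiply Eq.~(\ref{eq:flux}) by
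$\eta_n^2=\eta(\tau/n)^2$ and integrate over $\tau$. In the rest of the
proof of (iii), norms and inner products of $y$ and $h$ refer to
$L^2(d\tau\,du)$. The left-hand side stays bounded as $n\to\infty$. On the
right-hand side,
${\rm Re}\langle\eta_ny,\eta_ni\partial_\tau y\rangle
={\rm Re}\langle\eta_ny,i\partial_\tau(\eta_ny)\rangle
\le(E_1+1)\|\eta_ny\|^2$. By Fatou's lemma, $y$ and $e^{u/2}y$ are square
integrable, and so is $\partial_\tau y$ because the spectrum is bounded. We
may thus integrate without the cutoff. By Eq.~(\ref{eq:asym}),
\begin{equation}
\Gamma_L\equiv\langle\Lambda\rangle_{\rm in}-\langle\Lambda\rangle_{\rm out}
=\frac{L^2}{2}\Big[L^2\|y\|^2+2\|e^{u/2}y\|^2
-2\langle y,i\partial_\tau y\rangle\Big]
\ge\frac12\Big(1-\frac{2E_1}{L^2}\Big)\|L^2y\|^2 .
\label{eq:GL}
\end{equation}
Since $p>0$ on the in states and $p<0$ on the out states, $\Gamma_L$
increases to $\Gamma$ as $L\to\infty$.

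If $\Gamma$ is finite, Eq.~(\ref{eq:GL}) shows that $L^2y$ is bounded in
norm. Equation~(\ref{eq:hy}) then shows that $L^2y\to h$ as a distribution,
so $\|h\|^2\le2\Gamma$. Conversely, suppose that $h$ is square integrable.
Multiply Eq.~(\ref{eq:hy}) by $\bar y$, take the real part, and integrate.
The function $\int d\tau|y|^2$ and its derivative are both integrable in
$u$, so the derivative term drops out. We get
$\Gamma_L=\frac12{\rm Re}\langle L^2y,h\rangle\le\frac12\|L^2y\|\|h\|$.
With Eq.~(\ref{eq:GL}), this gives $2\Gamma_L\le\|h\|^2/(1-2E_1/L^2)$, and
Eq.~(\ref{eq:sum}) follows.

For a general $\psi$, we apply this result to $j(H/n)\psi$, where now
$j\in C_c^\infty$ equals one near zero and decreases away from it. The
boundary derivatives $j(i\partial_\tau/n)h$ have norms at most $\|h\|$ and
converge to $h$ as distributions. The corresponding values of $\Gamma$
increase to that of $\psi$, because $p$ commutes with $H_0$. Hence
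Eq.~(\ref{eq:sum}) holds in general. Finally,
$|p|>\sqrt{2\max(H_0,0)}$ on both asymptotic subspaces, which gives the
lower bounds in (iii).

As in (i), the function $h$ also determines both asymptotic states. Let a
hat denote the transform $\int dX\,e^{-ipX}$ at fixed $u$. By
Eq.~(\ref{eq:source}), the function
$g=e^{ie^u/p-ip^2\tau/2}\hat\psi_\tau$ satisfies
$(\partial_\tau+p\partial_u)g=\frac i2e^{ie^u/p-ip^2\tau/2}h$. By
Eq.~(\ref{eq:asym}), $g(\tau,u+p\tau,p)$ tends to $\hat\Phi_{\rm in/out}$
as $\tau\to\mp\infty$. As a distribution on $p\ne0$, therefore,
\begin{equation}
\hat\Phi_{\rm out}(u,p)-\hat\Phi_{\rm in}(u,p)=\frac i2\int d\tau\,
h(\tau,u+p\tau)\exp\Big[\frac ip\,e^{u+p\tau}-\frac i2p^2\tau\Big].
\label{eq:amp}
\end{equation}
The part of this integral with $p<0$ is the out state, and the part with
$p>0$ is minus the in state.

We finally prove (iv). For a test function $\zeta$ of unit $L^2$ norm, the
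Schwarz inequality gives $I_\ell\ge\int_\ell^1dX\,|Dm_\zeta|^2/X$. By
Eq.~(\ref{eq:taylor}), $Dm_\zeta\to\nu\int\zeta h$ as $X\to0$. Taking the
supremum over $\zeta$ and using the sum rule, we obtain
Eq.~(\ref{eq:log}). Note that for the Weyl ordering the lower bound is
$\Gamma$ itself. This is the classical coefficient: each reflection of a
trajectory contributes $2|K|\ln(1/\ell)$ to Eq.~(\ref{eq:action}) and
lowers $p$ by $2|K|$.

In the case $\nu=0$, we have $QX^n=-(n-1)^2X^{n-3}$, and
Eq.~(\ref{eq:taylor}) gives $DQ\psi_\tau=2h_3/(3X)+O(X)$. The same argument
yields an $\ell^{-2}$ divergence unless $h_3=0$. Suppose that $h_3=0$. This
remains true after a spectral cutoff, so we may assume that $\psi\ne0$ has
bounded spectrum. The Fourier components $y_E$ of $y$ in $\tau$ are then
square integrable for almost every $E$, and
\begin{equation}
h_E=(L^2+2e^T-2E-2L\partial_T)y_E,\qquad h_E''=2(e^T-E)h_E .
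\end{equation}
By the first equation, $\int dT\,h_E(T)\zeta(T-s)$ tends to zero as
$s\to-\infty$ and is $O(e^s)$ as $s\to+\infty$, for any test function
$\zeta(T)$. The second is a modified Bessel equation in
$z=\sqrt8\,e^{T/2}$. For $E>0$, its nonzero solutions oscillate without
decay as $T\to-\infty$. For $E<0$, the solutions that decay there are
multiples of $I_{\sqrt{-8E}}(z)$, which is positive and grows faster than
any exponential of $T$. Hence $h=0$, in contradiction with $\Gamma>0$.

For the last part of (iv), let $a=1/2-\nu/X$. For $\psi$ compactly
supported in $X>0$, an integration by parts at fixed $T$ gives
\begin{equation}
\int dX\,\frac{e^X}{X}|D\psi|^2=\int dX\,\frac{e^X}{X}
\Big[|D\psi+a\psi|^2+\Big(a^2+\frac1{2X}\Big)|\psi|^2\Big].
\end{equation}
Therefore $\hat R\ge R_0\equiv4\lambda^2[1+e^{-u}/(2X^2)]$ as quadratic
forms, for every $\nu\ge0$, and so $\hat R^{-1}\le R_0^{-1}$. By
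Eq.~(\ref{eq:asym}), the pair $(u/|\tau|,X/|\tau|)$ converges in
distribution to $(-|p|,|K|)$ as $\tau\to\pm\infty$, and both $p$ and $K$
are nonzero almost surely. Thus $\langle R_0^{-1}\rangle_\tau\to0$. For
every $r>0$ it follows that
\begin{equation}
\langle\one(\hat R\le r)\rangle_\tau\le r\langle\hat R^{-1}\rangle_\tau
\le r\langle R_0^{-1}\rangle_\tau\to0 .
\end{equation}
The limits of $e^{2\rho}$ and $e^{2\phi}$ follow from Eq.~(\ref{eq:geom})
and involve no choice of ordering. This completes the proof.

We have solved the BPP quantum cosmology with its boundary for all values
of the fields and of the matter density. The WD equation of the RST
model~\cite{mr} differs from Eq.~(\ref{eq:WD0}) only in the constant term
and in the position $\Omega_c$ of the boundary. After a shift of $\chi_0$
and $\Omega_0$ by $\Omega_c$, statements (i)--(iii) hold there without
change for $\kappa>0$. Statement (iv) uses the BPP expression for the
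curvature. Our analysis is confined to minisuperspace and to the Dirichlet
condition, and Eq.~(\ref{eq:amp}) gives the $S$-matrix parametrically
rather than as a closed kernel.

Within this setting, the boundary condition of Ref.~\cite{ksy} is exactly
enough to fix a unique unitary dynamics, with no further condition at
infinity. It does not, however, remove the singularity. The wave function
vanishes at $e^{-2\phi}=0$, but the curvature there is governed by its
normal derivative, which the sum rule keeps from vanishing. Moreover, the
reflected wave always runs to weak coupling with shrinking scale factor and
growing curvature, and along its asymptotic trajectories the remaining
proper time $\int e^\rho dt$ is finite. Singularities at weak coupling were
found semi-classically in Ref.~\cite{mr} for matter densities below a
threshold. With the reflecting boundary, they occur at every density and in
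every physical state.

\end{document}
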